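\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\numberwithin{equation}{section}

\title[Ground states of Schr\"odinger systems with $L^2$-bounds]{Ground states of Schr\"odinger systems with $L^2$-bounds and at least $L^2$-critical growth: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mederski and Schino on least energy solutions to
\[
-\Delta u_i+\lambda_iu_i=\partial_iG(u)\ \text{ in }\R^N,\qquad \int_{\R^N}|u_i|^2\,dx\le\rho_i^2,\qquad i\in\{1,\dots,K\},
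\]
where $N\ge3$ and the growth of $G$ is at least $L^2$-critical and at most Sobolev-critical. We minimize the maximum of the energy along the mass-preserving dilations. Minimizing sequences are then bounded by normalization, one Brezis--Lieb splitting gives a minimizer, and a first variation gives the equation with $\lambda_i\ge0$. The energy threshold and the strict monotonicity assumed in the original theorem turn out to be unnecessary. Its claim of $\cC^2$-regularity, originally proved for radial minimizers, is shown to be false for general $G$.
\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

This paper is concerned with the problem
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u_i+\lambda_iu_i=\partial_iG(u)\quad\text{in }\R^N,\ N\ge3,\\
u_i\in H^1(\R^N),\quad |u_i|_2\le\rho_i,
\end{cases}
\qquad i\in\{1,\dots,K\},
\end{equation}
where $\rho\in(0,\infty)^K$ is given and both $u=(u_1,\dots,u_K)$ and $\lambda\in\R^K$ are unknown. Such systems describe standing waves in nonlinear optics and in mixtures of Bose--Einstein condensates, where $|u_i|_2^2$ is a power or a number of particles. We write $|\cdot|_q$ for the $L^q$-norm, and all integrals are over $\R^N$ unless indicated.

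Set $g:=\nabla G$, $H(\xi):=\langle g(\xi),\xi\rangle-2G(\xi)$, $h:=\nabla H$, and
\begin{gather*}
J(u):=\frac12|\nabla u|_2^2-\int G(u)\,dx,\qquad M(u):=|\nabla u|_2^2-\frac N2\int H(u)\,dx,\\
\cD:=\{u\in H^1(\R^N)^K:|u_i|_2\le\rho_i\text{ for all }i\},\qquad
\cM:=\{u\in H^1(\R^N)^K\setminus\{0\}:M(u)=0\}.
\end{gather*}
A \emph{ground state solution} is a nontrivial solution to \eqref{eq:main} with the least value of $J$. Every nontrivial solution lies in $\cM\cap\cD$ by the Nehari and Poho\v{z}aev identities. Hence a solution is a ground state if it attains
\[
c:=\inf_{\cM\cap\cD}J.
\]
By a \emph{minimizer} we mean an element of $\cM\cap\cD$ with energy $c$.

The study of $L^2$-supercritical problems through the dilations
\[
s\star u(x):=s^{N/2}u(sx),\qquad s>0,
\]
goes back to Jeanjean \cite{J}, and minimax methods on $\cM$ were developed in \cite{BS,JL}. Bieganowski and Mederski \cite{BM} replaced the $L^2$-sphere with the ball and minimized directly; see also \cite{BMS}. Mederski and Schino \cite{MS} extended this to systems with Sobolev-critical terms. Their proof shows that $J$ is coercive on $\cM\cap\cD$ and analyses a profile decomposition of a minimizing sequence. It then derives a multiplier rule from Ekeland's principle and Clarke's calculus, and removes the multiplier of $\cM$ by means of a second Poho\v{z}aev identity. For one equation, Liu and Chang \cite{LC} use a Brezis--Lieb splitting in place of the profile decomposition, together with a boundedness argument and the monotonicity of the least energy in the mass. For two equations with power nonlinearities, Jeanjean, Zhang, and Zhong \cite{JZZ} use Palais--Smale sequences obtained from Ghoussoub's principle. None of these steps, other than the splitting, is needed below.

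Let $2_N:=2+4/N$ and $2^*:=2N/(N-2)$. Let $C_N$ and $S$ be the best constants in the Gagliardo--Nirenberg and Sobolev inequalities
\[
|v|_{2_N}^{2_N}\le C_N|v|_2^{4/N}|\nabla v|_2^2,\qquad S|v|_{2^*}^2\le|\nabla v|_2^2 .
\]
As in \cite{MS}, we take
\[
G(\xi)=\wt G(\xi)+\frac1{2^*}\sum_{j=1}^K\theta_j|\xi_j|^{2^*},\qquad\text{where }\theta=0\text{ or }\theta\in(0,\infty)^K,
\]
define $\wt g,\wt H,\wt h$ from $\wt G$ as above, and assume:
\begin{itemize}
\item[(A0)] $\wt g,\wt h$ are continuous and $|\wt h(\xi)|\le C(|\xi|+|\xi|^{2^*-1})$.
\item[(A1)] $\eta:=\limsup_{\xi\to0}\wt G(\xi)/|\xi|^{2_N}<\infty$.
\item[(A2)] $\liminf_{|\xi|\to\infty}\wt G(\xi)/|\xi|^{2_N}$ is positive, and it is infinite if $\theta=0$.
\item[(A3)] $\lim_{|\xi|\to\infty}\wt G(\xi)/|\xi|^{2^*}=0$.
\item[(A4)] $2_N\wt H(\xi)\le\langle\wt h(\xi),\xi\rangle$.
\item[(A5)] $\frac4N\wt G\le\wt H\le(2^*-2)\wt G$.
\end{itemize}
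We also require
\begin{equation}\label{eq:mass}
2C_N\eta|\rho|^{4/N}<1.
\end{equation}
The statements on symmetry concern nonlinearities of the form
\begin{equation}\label{eq:form}
G(\xi)=\sum_{i=1}^KG_i(\xi_i)+\sum_{j=1}^L\beta_j\prod_{i=1}^K|\xi_i|^{r_{i,j}}.
\end{equation}
Here each $G_i\ge0$ is even, $\beta_j\ge0$, $r_{i,j}\in\{0\}\cup(1,\infty)$, $2_N\le\sum_ir_{i,j}<2^*$, and each product has at least two nonzero exponents.

\begin{Th}\label{th:main}
Assume (A0)--(A5) and \eqref{eq:mass}.

(a) The infimum $c$ is positive and attained. If $G$ has the form \eqref{eq:form}, some minimizer has radial, nonnegative, radially nonincreasing components.

(b) For every minimizer $u$ there are $s>0$ and $\lambda\in[0,\infty)^K$ such that $w:=s\star u$ is a minimizer, $(\lambda,w)$ is a ground state solution to \eqref{eq:main}, and $\lambda_i=0$ whenever $|w_i|_2<\rho_i$. Moreover, $w\in W^{2,q}_{\rm loc}$ for all $q<\infty$. It is of class $\cC^2$ if $u$ is radial, if $K=1$, or if $g$ is locally H\"older continuous.
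\end{Th}

Dilations preserve the properties listed in (a), so for $G$ as in \eqref{eq:form} a single function satisfies (a) and (b) and is of class $\cC^2$.

The original result \cite[Theorem 1.1]{MS} has stronger hypotheses in three respects.
\begin{itemize}
\item It has $2^*$ in place of the factor $2$ in \eqref{eq:mass}. For one equation this smallness condition was already relaxed in \cite{BMS}.
\item For (b) it assumes a strict form of (A4), denoted by (A4,$\preceq$); see Remark \ref{rem:strict}.
\item For $\theta\ne0$ it assumes $c<\frac1NS^{N/2}\sum_i\theta_i^{1-N/2}$. When $K\ge2$ this bound does not exclude concentration, since a bubble may occupy one component only. The relevant level has a minimum in place of the sum, and Lemma \ref{lem:level} shows that $c$ always lies below it.
\end{itemize}

Theorem \ref{th:main} contains every conclusion of \cite[Theorem 1.1]{MS} \emph{except one, which is false}. Regularity of class $\cC^2$ is stated there for all $G$, although the proof \cite[Lemma 2.11(a)]{MS} assumes that $u$ is radial. In Appendix \ref{app} we construct a $G$ that satisfies all the hypotheses of \cite{MS} and has no minimizer of class $\cC^2$. The appendix plays no part in the proof.

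We also recover \cite[Theorems 1.2 and 1.3]{MS}.

\begin{Cor}\label{cor}
Assume in addition that $N\in\{3,4\}$ and that $G$ has the form \eqref{eq:form}. Then there is a ground state solution $(\lambda,u)$ of class $\cC^2$, with $J(u)=c$ and radial, radially nonincreasing components, such that for every $i$
\[
\text{either}\quad u_i=0\quad\text{or}\quad u_i>0,\ \lambda_i>0,\ |u_i|_2=\rho_i.
\]
If $K=2$, $L=1$, $r_{1,1}+r_{2,1}>2_N$, and $\beta_1$ is large, the second alternative holds for both components.
\end{Cor}

The proof works with the dilation-invariant functional
\[
I(v):=\max_{s>0}J(s\star v),\qquad v\in\cD\setminus\{0\}.
\]
The functional itself is well known \cite{JL,JZZ,LC}. So is the normalization $|\nabla v|_2=1$, which serves in \cite{JL,BM,MS}, following \cite{SW}, to prove coercivity. Here we stay with the normalized sequence and never return to $\cM$. After splitting it into a weak limit and a remainder, we evaluate the energy at the smaller of their two maximum points; this is the whole compactness argument (Lemma \ref{lem:min}). The equation follows from Danskin's way of differentiating a maximum \cite{D} (Lemma \ref{lem:EL}).

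Lemma \ref{lem:fibre} is essentially in \cite{BM,MS}, and the rearrangement step is as in \cite[Section 5]{JZZ}. Lemma \ref{lem:level} is an estimate of Brezis--Nirenberg type \cite{BN}, cf. \cite{S,CT}. Adapting the truncation of the bubble to the mass is an idea we take from \cite{WW}. Truncating in height rather than in space lets us treat all $N\ge3$ at once.

\section{The proof}

Throughout this section (A0)--(A5) and \eqref{eq:mass} hold, and $C$ denotes various positive constants. We rely on the following classical facts.

\begin{itemize}
\item \emph{Lions' lemma} \cite[Lemma I.1]{L}. If $(u_n)$ is bounded in $H^1(\R^N)^K$ and $|u_n|_{2_N}\not\to0$, then a subsequence converges, after translations, weakly and a.e. to a nonzero limit.
\item \emph{The Brezis--Lieb lemma} \cite[Theorem 2]{BL1}. Let $F\in\cC^1(\R^K)$ satisfy $F(0)=0$ and $|\nabla F(\xi)|\le C(|\xi|+|\xi|^{2^*-1})$. If $u_n\to u$ weakly in $H^1(\R^N)^K$ and a.e., then $\int F(u_n)-F(u)-F(u_n-u)\,dx\to0$.
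\item \emph{Regularity and the Poho\v{z}aev identity} \cite[Theorem 2.3]{BL2}, \cite{BeL,J}. If $|g(\xi)|\le C(1+|\xi|^{2^*-1})$, every distributional solution to \eqref{eq:main} belongs to $W^{2,q}_{\rm loc}$ for all $q<\infty$ and satisfies $M(u)=0$.
\item \emph{Gordan's alternative.} If finitely many linear forms on a real vector space are never all negative at the same point, then a nontrivial combination of them with nonnegative coefficients vanishes. (Separate their joint range from the open negative orthant.)
\end{itemize}

Condition (A5) gives $\wt G\ge0$. The functions $G,H$ inherit (A0), (A4), and (A5), and $G(\xi)/|\xi|^{2_N}\to\infty$ as $|\xi|\to\infty$. By (A1) and (A3), for every $\eps>0$
\begin{equation}\label{eq:growth}
\wt G(\xi)\le C_\eps|\xi|^{2_N}+\eps|\xi|^{2^*},\qquad
G(\xi)\le(\eta+\eps)|\xi|^{2_N}+C_\eps|\xi|^{2^*}.
\end{equation}
Apply the Gagliardo--Nirenberg and Sobolev inequalities to $|v|$ and use \eqref{eq:mass}. This gives $\alpha>0$ such that
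\begin{equation}\label{eq:J}
\alpha|\nabla v|_2^2-C|\nabla v|_2^{2^*}\le J(v)\le\tfrac12|\nabla v|_2^2\qquad\text{for all }v\in\cD.
\end{equation}
Finally, differentiating the identity $G(t\xi)/t^2=G(\xi)+\int_1^tH(r\xi)r^{-3}\,dr$ in $\xi$, at $|\xi|=1$ and $t\ge1$, we see from (A0) that
\begin{equation}\label{eq:g}
|g(\xi)|\le C(1+|\xi|^{2^*-1}).
\end{equation}

\begin{Lem}\label{lem:fibre}
(i) For every $v\in H^1(\R^N)^K$, the function $J(s\star v)$ is concave in the variable $s^2$.

(ii) For $v\in\cD\setminus\{0\}$ there are $0<a(v)\le b(v)$ such that $M(s\star v)$ is positive for $s<a(v)$, zero on $[a(v),b(v)]$, and negative for $s>b(v)$. The maximum $I(v)$ is attained exactly on $[a(v),b(v)]$, and $J(s\star v)$ is positive and nondecreasing on $(0,b(v)]$.

(iii) $c=\inf_{\cD\setminus\{0\}}I>0$.
\end{Lem}

\begin{proof}
We have $J(s\star v)=\frac{s^2}2|\nabla v|_2^2-s^{-N}\int G(s^{N/2}v)\,dx$, whence
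\begin{equation}\label{eq:der}
\frac{d}{ds}J(s\star v)=\frac{M(s\star v)}s=s\Big(|\nabla v|_2^2-\frac N2\int\frac{H(s^{N/2}v)}{s^{N+2}}\,dx\Big).
\end{equation}
The last integral is nondecreasing in $s$ by (A4), which proves (i).

Let $v\in\cD\setminus\{0\}$. By \eqref{eq:J}, $J(s\star v)$ is positive for small $s$ and tends to $0$ as $s\to0$. By Fatou's lemma, $s^{-2}J(s\star v)\to-\infty$ as $s\to\infty$. Together with (i) and \eqref{eq:der}, this proves (ii). Since $\cD$ is dilation invariant, (ii) gives $c=\inf I$, and \eqref{eq:J} gives $I\ge\max_{s>0}(\alpha s^2-Cs^{2^*})>0$.
\end{proof}

Put $\theta_*:=\max_j\theta_j$ and
\[
c_*:=\sup_{s>0}\Big(\frac{s^2}2-\frac{\theta_*S^{-2^*/2}}{2^*}s^{2^*}\Big)=
\begin{cases}\infty&\text{if }\theta=0,\\ \frac1NS^{N/2}\theta_*^{1-N/2}&\text{otherwise.}\end{cases}
\]

\begin{Lem}\label{lem:level}
$c<c_*$.
\end{Lem}

\begin{proof}
We may assume $\theta_*=\theta_1>0$. Let $U$ be the Aubin--Talenti function \cite{T}, that is, the positive multiple of $(1+|x|^2)^{1-N/2}$ with $|\nabla U|_2^2=\theta_1|U|_{2^*}^{2^*}=Nc_*$. For every $N\ge3$ we have $U\in L^{2_N}\cap L^{2^*-1}$ and $4/N<7/5<N/2$. For small $\eps>0$ set
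\[
\delta:=\eps^{7/5},\qquad v_\eps(x):=\eps^{1-N/2}\big(U(x/\eps)-\delta\big)_+\,(1,0,\dots,0).
\]
Since $(U-\delta)_+^2\le\delta^{-4/N}U^{2_N}$, we get $|v_\eps|_2^2\le C\eps^2\delta^{-4/N}\to0$, so $v_\eps\in\cD\setminus\{0\}$. Moreover, $|\nabla v_\eps|_2\le|\nabla U|_2$ and, by convexity, $(U-\delta)_+^{2^*}\ge U^{2^*}-2^*\delta U^{2^*-1}$. Therefore
\[
J(s\star v_\eps)\le Nc_*\Big(\frac{s^2}2-\frac{s^{2^*}}{2^*}\Big)+C\delta s^{2^*}-\int\wt G(s\star v_\eps)\,dx.
\]
For small $\eps$, the right-hand side is at most $c_*/2$ outside an interval $[s_1,s_2]\subset(0,\infty)$ independent of $\eps$. For $s\in[s_1,s_2]$ we have $|s\star v_\eps|\ge\eps^{1-N/2}/C$ on $\{|x|\le\eps\}$. By (A2), the integral is then at least $\eps^{N+(1-N/2)2_N}/C=\eps^{4/N}/C$. Thus, on $[s_1,s_2]$,
\[
J(s\star v_\eps)\le c_*+C\eps^{7/5}-\eps^{4/N}/C<c_*
\]
for small $\eps$. Hence $c\le I(v_\eps)<c_*$.
\end{proof}

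\begin{Lem}\label{lem:min}
There is $u\in\cD\setminus\{0\}$ with $I(u)=c$.
\end{Lem}

\begin{proof}
Take $u_n\in\cD\setminus\{0\}$ with $I(u_n)\to c$. Since $I$ is dilation invariant, we may assume $|\nabla u_n|_2=1$.

Suppose that $|u_n|_{2_N}\to0$. Then \eqref{eq:growth} gives $\int\wt G(s\star u_n)\,dx\to0$ for every $s>0$. Since $\sum_j|\nabla u_{n,j}|_2^{2^*}\le1$, the Sobolev inequality yields
\[
c\ge\limsup_nJ(s\star u_n)\ge\frac{s^2}2-\frac{\theta_*S^{-2^*/2}}{2^*}s^{2^*}\qquad\text{for every }s>0,
\]
contrary to Lemma \ref{lem:level}. By Lions' lemma we may therefore assume that $u_n\to u\in\cD\setminus\{0\}$ weakly and a.e.

Let $v_n:=u_n-u$. Then $v_n\in\cD$ for large $n$: if $u_i=0$, then $v_{n,i}=u_{n,i}$, and otherwise $\limsup_n|v_{n,i}|_2^2\le\rho_i^2-|u_i|_2^2<\rho_i^2$. By weak convergence and the Brezis--Lieb lemma for $H$,
\[
M(t\star u_n)-M(t\star u)-M(t\star v_n)\to0\qquad\text{for every }t>0,
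\]
and this expression is bounded in absolute value by $C(t^2+t^{2^*})$. Integrate it against $dt/t$, using \eqref{eq:der} and dominated convergence. With $b:=b(u)$, we obtain
\begin{equation}\label{eq:split}
J(s\star u)+J(s\star v_n)=J(s\star u_n)+o(1)\le c+o(1)\quad\text{uniformly for }s\in(0,b].
\end{equation}

Suppose that $I(u)>c$. Taking $s=b$ in \eqref{eq:split} gives $J(b\star v_n)<0$ for large $n$. Hence $v_n\ne0$ and $s_n:=b(v_n)<b$ by Lemma \ref{lem:fibre}(ii). Also $c\le I(v_n)\le\frac12s_n^2|\nabla v_n|_2^2\le2s_n^2$, so $s_n\ge s_0:=\sqrt{c/2}$. Taking $s=s_n$ in \eqref{eq:split}, we get
\[
J(s_0\star u)+c\le J(s_n\star u)+I(v_n)\le c+o(1).
\]
This is impossible, because $J(s_0\star u)>0$.
\end{proof}

\begin{Lem}\label{lem:EL}
Let $u\in\cD\setminus\{0\}$ satisfy $I(u)=c$. Then there are $s\in[a(u),b(u)]$ and $\lambda\in[0,\infty)^K$ such that $(\lambda,s\star u)$ solves \eqref{eq:main}, and $\lambda_i=0$ whenever $|u_i|_2<\rho_i$.
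\end{Lem}

\begin{proof}
Write $a=a(u)$, $b=b(u)$, and $A:=\{i:|u_i|_2=\rho_i\}$. For $\phi\in\cC_c^\infty(\R^N)^K$ let $u_\tau:=u+\tau\phi$. By \eqref{eq:g}, the derivative $\partial_\tau J(s\star u_\tau)$ exists and is continuous in $(s,\tau)$. At $\tau=0$ it equals
\[
\ell_s(\phi):=\int\nabla(s\star u)\cdot\nabla(s\star\phi)-\langle g(s\star u),s\star\phi\rangle\,dx.
\]
We first note that, for $\kappa\in[0,1]$,
\begin{equation}\label{eq:affine}
\ell_s=(1-\kappa)\ell_a+\kappa\ell_b\qquad\text{if }s^2=(1-\kappa)a^2+\kappa b^2.
\end{equation}
Indeed, $J(s\star v)-(1-\kappa)J(a\star v)-\kappa J(b\star v)$ is nonnegative for every $v$ by Lemma \ref{lem:fibre}(i). It vanishes at $v=u$, hence so do its directional derivatives there.

Now let $\phi$ satisfy $\int u_i\phi_i\,dx<0$ for all $i\in A$. Then $u_\tau\in\cD\setminus\{0\}$ for small $\tau>0$, and with $s_\tau:=b(u_\tau)$ we have
\[
J(s_\tau\star u_\tau)=I(u_\tau)\ge c\ge J(s_\tau\star u).
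\]
For $a'<a$ and $b'>b$, the inequalities $M(a'\star u)>0>M(b'\star u)$ persist for $u_\tau$ when $\tau$ is small, and then $a'<s_\tau<b'$. So $s_\tau\to s\in[a,b]$ along some sequence $\tau\to0^+$. The mean value theorem gives $\ell_s(\phi)\ge0$. By \eqref{eq:affine}, $\ell_a(\phi)\ge0$ or $\ell_b(\phi)\ge0$.

Thus the forms $\ell_a$, $\ell_b$, and $\phi\mapsto\int u_i\phi_i\,dx$ for $i\in A$ are never all negative. Gordan's alternative provides $\kappa_a,\kappa_b,\lambda_i\ge0$, not all zero, such that
\[
\kappa_a\ell_a(\phi)+\kappa_b\ell_b(\phi)+\sum_{i\in A}\lambda_i\int u_i\phi_i\,dx=0\qquad\text{for all }\phi.
\]
Since $u_i\ne0$ for $i\in A$, we have $\kappa_a+\kappa_b>0$, and we normalize this sum to $1$. By \eqref{eq:affine}, $\kappa_a\ell_a+\kappa_b\ell_b=\ell_s$ for some $s\in[a,b]$. As dilations preserve the $L^2$-product, the last identity is the weak form of \eqref{eq:main} for $s\star u$, with $\lambda_i:=0$ for $i\notin A$.
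\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(a) By Lemma \ref{lem:fibre}, $c>0$, and $b(u)\star u$ is a minimizer when $u$ is given by Lemma \ref{lem:min}.

Let $G$ have the form \eqref{eq:form}, and let $u^*\in\cD\setminus\{0\}$ consist of the Schwarz rearrangements of $|u_1|,\dots,|u_K|$. Rearrangement commutes with dilations and preserves $\int G_i(u_i)\,dx$. It does not increase $|\nabla u_i|_2$ and does not decrease $\int\prod_i|u_i|^{r_{i,j}}\,dx$; see \cite{LL}. (The last fact follows from the layer-cake formula, since an intersection of sets has largest measure when they are concentric balls.) Hence $J(s\star u^*)\le J(s\star u)$ for all $s$. So $I(u^*)=c$, and $b(u^*)\star u^*$ is the required minimizer.

(b) A minimizer $u$ satisfies $I(u)=J(u)=c$. Lemma \ref{lem:EL} gives a solution $(\lambda,w)$ with $w=s\star u\in\cM\cap\cD$ and $J(w)=c$. It is therefore a ground state. By \eqref{eq:g} it lies in $W^{2,q}_{\rm loc}$ for all $q<\infty$, so $w\in\cC^1$ and $f:=\Delta w$ is continuous.

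If $w$ is radial, then $w'(r)=r^{1-N}\int_0^rt^{N-1}f(t)\,dt$. Hence $w'/r$ and $w''=f-(N-1)w'/r$ are continuous and tend to $f(0)/N$ as $r\to0$, which means that $w\in\cC^2$. If $g$ is locally H\"older continuous, then $w\in\cC^2$ by Schauder theory. This covers $K=1$, because then $g=(H+2G)/\xi$ and $g'=(h+g)/\xi$ for $\xi\ne0$, so that $g$ is locally Lipschitz.
\end{proof}

\begin{Rem}\label{rem:strict}
If a minimizer $u$ satisfies $\int\langle h(u),u\rangle-2_NH(u)\,dx>0$, then the bracket in \eqref{eq:der} has negative derivative at $s=1$. Hence $a(u)=b(u)=1$ and $u$ itself is a solution. This integral inequality is the form in which \cite{MS} uses (A4,$\preceq$).
\end{Rem}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $(\lambda,u)$ be the symmetric ground state given by Theorem \ref{th:main}. Applying (A5) on the coordinate axes shows that $G_i'\ge0$ on $[0,\infty)$, so $-\Delta u_i+\lambda_iu_i\ge0$. If $u_i\ne0$, then $u_i>0$ by the strong maximum principle. If also $\lambda_i=0$, then $u_i$ is superharmonic, so $u_i\ge|x|^{2-N}/C$ for $|x|\ge1$. This contradicts $u_i\in L^2$ when $N\le4$. Hence $\lambda_i>0$ and $|u_i|_2=\rho_i$.

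For the last assertion, let $r:=r_{1,1}+r_{2,1}>2_N$. Increasing $\beta_1$ preserves the hypotheses. It does not change $I$ on pairs with a zero component, so on such pairs $I$ has a positive lower bound independent of $\beta_1$. On the other hand, for a fixed $v\in\cD$ with $v_1v_2\not\equiv0$,
\[
c\le\max_{s>0}\Big(\frac{s^2}2|\nabla v|_2^2-\beta_1s^{N(r-2)/2}\int|v_1|^{r_{1,1}}|v_2|^{r_{2,1}}\,dx\Big)\to0\quad\text{as }\beta_1\to\infty.\qedhere
\]
\end{proof}

\appendix
\section{Minimizers need not be of class $\cC^2$}\label{app}

The example below combines a nonlinearity that forces the components to have different centres with a small perturbation whose gradient is not Dini continuous. For nonradial minimizers of other problems with several constraints, see Mari\c{s} \cite{M}.

\begin{Prop}
Let $N=3$ and $K=5$. There are $\rho$, $p\in(2_N,2^*)$, and a positively $p$-homogeneous $G\in\cC^1(\R^5)$, positive away from $0$, for which no minimizer is of class $\cC^2$.
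\end{Prop}

Such a $G$ has $H=(p-2)G$. It satisfies (A0)--(A5) with $\theta=0$ and $\eta=0$, and (A4) is strict for $\xi\ne0$, so all the hypotheses of \cite[Theorem 1.1]{MS} hold. By Remark \ref{rem:strict}, every minimizer is a solution of class $\cC^1$.

\begin{proof}
Let $q:=2_N=10/3$, let $Q$ be the positive radial $H^1$-solution to $-\Delta Q+Q=Q^{q-1}$, and take $\rho_i:=|Q|_2$ for all $i$. We use the following known facts \cite{GNN,K,W}. First, $Q'(r)<0$ for $r>0$, and $re^rQ(r)$ has a finite positive limit at infinity. Second,
\[
d(v):=\tfrac q2|\nabla v|_2^2-|v|_q^q\ge0\qquad\text{if }|v|_2\le|Q|_2,
\]
with equality exactly for $v=0$ and $v=\pm s^{3/2}Q(s|\cdot-y|)$. It follows that
\begin{equation}\label{eq:cpt}
|v_n|_2\le|Q|_2,\quad d(v_n)\to0,\quad v_n\weakto v\ne0\quad\Longrightarrow\quad d(v)=0,\quad v_n\to v\text{ in }H^1.
\end{equation}
Indeed, $d(v_n)=d(v)+d(v_n-v)+o(1)$, and both terms are eventually nonnegative. So $d(v)=0$ and $|v|_2=|Q|_2$, which gives convergence in $L^2$ and in $L^q$. Then $d(v_n-v)\to0$ gives convergence of the gradients.

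\emph{Step 1: a rough function.} Identify $\R^2$ with $\mathbb C$ and write plane gradients as complex numbers. Let $\psi\in\cC^1_c(\mathbb C)$ be smooth away from $0$ and equal to $\operatorname{Re}(z^2/\bar z)/\log(1/|z|)$ near $0$. Then
\begin{equation}\label{eq:psi}
\nabla\psi(z)=\frac{2\bar\mu-\mu^2+o(1)}{\log(1/|z|)}\quad\text{as }z\to0,\qquad\text{where }\mu:=z/\bar z.
\end{equation}
Let $(\zeta_k)$ be a dense sequence of distinct points in the open unit disc $B$ centred at $1+\mathrm i$. Choose $\eps_k\in(0,2^{-k})$ so small that
\[
\eps_k|\nabla\psi(z-\zeta_k)-\nabla\psi(\zeta_j-\zeta_k)|\le2^{-k}|z-\zeta_j|\qquad\text{for all }z\in\mathbb C\text{ and }j<k.
\]
Put $\Psi:=\chi+\sum_k\eps_k\psi(\cdot-\zeta_k)\in\cC_c^1(\mathbb C)$, with $\chi\in\cC_c^\infty$ such that $\Psi\ge0$. For every $j$,
\begin{equation}\label{eq:Psi}
\nabla\Psi(\zeta_j+z)=\nabla\Psi(\zeta_j)+\eps_j\nabla\psi(z)+O(|z|).
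\end{equation}

\emph{Step 2: the nonlinearity.} Let $z_1,\dots,z_4\in\R^3$ be the vertices of a regular tetrahedron centred at $z_5:=0$. Put $w:=(Q(|\cdot-z_i|))_{i=1}^5$, and let $\Sigma\subset\mathbb S^4$ be the closure of the range of $w/|w|$. As $r\to\infty$, the direction of $w(r\sigma)$ tends to that of $(e^{\sigma\cdot z_i})_i$, uniformly in $\sigma\in\mathbb S^2$. Hence $\Sigma$ is a compact subset of $(0,\infty)^5$, and
\begin{equation}\label{eq:forbid}
\text{no }\xi\in\Sigma\text{ satisfies }\xi_1=\xi_2=\xi_3=\xi_4\ge\xi_5.
\end{equation}
Indeed, the first four coordinates agree only at $x=0$, where the fifth is larger, and they agree in no limit direction. Take a smooth $f\ge0$ on $\mathbb S^4$ with zero set $\Sigma$, let $p_n:=q+1/n$, and define
\[
G^{(n)}(\xi):=|\xi|^{1/n}e^{-nf(\xi/|\xi|)}\sum_{i=1}^5|\xi_i|^q+\frac1n|\xi_1|^{p_n}\Psi\Big(\frac{\xi_2+\mathrm i\xi_3}{\xi_1}\Big),
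\]
each term being $0$ where it is undefined. This function is of class $\cC^1$, positively $p_n$-homogeneous, and positive away from $0$. Its first term is of class $\cC^2$ away from $0$.

\emph{Step 3: for large $n$, every minimizer $u$ for $G^{(n)}$ has a point at which $u_1>0$ and the map $\Phi:=(u_2+\mathrm iu_3)/u_1$ has its value in $B$ and a surjective differential.} Suppose that, along a subsequence, there are minimizers $u_n$ with no such point. Dilate them so that $|\nabla u_n|_2=1$. By homogeneity, $u_n$ maximizes $\int G^{(n)}(v)\,dx$ among all $v\in\cD$ with $|\nabla v|_2=1$. Comparison with a dilate of $w$ gives $\liminf_n\int G^{(n)}(u_n)\,dx\ge q/2$. Since $\big||\xi|^{p_n}-|\xi|^q\big|\le o(1)(|\xi|^2+|\xi|^6)$ uniformly in $\xi$,
\[
\int G^{(n)}(u_n)\,dx=\frac q2-\sum_id(u_{n,i})-\int\big(1-e^{-nf(u_n/|u_n|)}\big)\sum_i|u_{n,i}|^q\,dx+o(1).
\]
So each $d(u_{n,i})$ and the last integral tend to $0$. By Lions' lemma we may assume that $u_n\to u\ne0$ weakly and a.e., and by Fatou's lemma $u/|u|\in\Sigma$ a.e. on $\{u\ne0\}$. In particular, all components of $u$ are nonzero and nonnegative, with bounded ratios. By \eqref{eq:cpt}, $u_n\to u$ in $H^1$ and $u_i=s_i^{3/2}Q(s_i|\cdot-y_i|)$. Since the ratios are bounded, all $s_i$ equal the same number $s$.

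It follows that $\Sigma$ contains the direction of $(e^{s\sigma\cdot y_i})_i$ for every $\sigma\in\mathbb S^2$. If $y_1,\dots,y_4$ lay in a plane, one of its two unit normals would violate \eqref{eq:forbid}. Hence $y_1,y_2,y_3$ are not collinear. At their circumcentre $u_2/u_1=u_3/u_1=1$, and the gradients of these two ratios are nonzero multiples of $y_2-y_1$ and $y_3-y_1$. Thus $u$ has the stated property on an open set. A subsequence of $(u_n,\nabla u_n)$ converges a.e., so some $u_n$ has the property too, a contradiction.

\emph{Step 4: conclusion.} Fix such a large $n$, let $G:=G^{(n)}$, and let $u$ be a minimizer. Submersions are open maps, so after a translation $u_1(0)>0$, $\Phi(0)=\zeta_j$ for some $j$, and $D\Phi(0)$ is surjective. By \eqref{eq:main} and \eqref{eq:Psi}, the function $v:=u_2+\mathrm iu_3$ satisfies
\[
\Delta v(x)=\kappa_0+\kappa_1\nabla\psi\big(\Phi(x)-\zeta_j\big)+O(|x|)
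\]
with constants $\kappa_0$ and $\kappa_1\ne0$. After an orthogonal change of variables, $D\Phi(0)x=\alpha z+\beta\bar z$, where $z=x_1+\mathrm ix_2=|z|e^{\mathrm i\vartheta}$ and $|\beta|<|\alpha|$. The value of $\mu$ at $\alpha z+\beta\bar z$ is $T(e^{2\mathrm i\vartheta})$, where $T(\omega):=(\alpha\omega+\beta)/(\bar\beta\omega+\bar\alpha)$ is holomorphic near the closed unit disc. Therefore
\[
\int_0^{2\pi}(2\bar\mu-\mu^2)e^{2\mathrm i\vartheta}\,d\vartheta=4\pi\overline{T'(0)}\ne0.
\]
Let $P(x):=(x_1+\mathrm ix_2)^2$. By \eqref{eq:psi} and dominated convergence, there is $\kappa\ne0$ such that
\[
k(r):=\int_{\mathbb S^2}\Delta v(r\sigma)P(\sigma)\,d\sigma=\frac{\kappa+o(1)}{\log(1/r)}\qquad\text{as }r\to0.
\]
Suppose that $v\in\cC^2$ and put $m(r):=\int_{\mathbb S^2}v(r\sigma)P(\sigma)\,d\sigma$. Since $P$ is a spherical harmonic of degree two, $m=O(r^2)$, $m'=O(r)$, and $k=m''+2m'/r-6m/r^2$. Thus $m'/r+3m/r^2$ is bounded near $0$, while its derivative is $k(r)/r$, whose integral diverges at $0$. This contradiction completes the proof.
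\end{proof}

\end{document}
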